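\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\saw}[1]{(\!(#1)\!)}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\CS}{CS}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sig}{sig}

\begin{document}

\title[Finite order mapping tori via a recurrence]{The quantum invariants of finite order mapping tori via a linear recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andersen proved that the Witten--Reshetikhin--Turaev invariant of a finite order mapping torus is a framing factor times a finite sum of Chern--Simons phases, each multiplied by a polynomial in the level whose coefficients are intersection numbers. We give a short proof. In place of the Lefschetz--Riemann--Roch theorem for singular varieties we use a linear recurrence in the level, which comes from a Koszul complex. The framing factor is found by comparing two cochains on a finite group. The proof also covers the groups whose Chern--Simons line bundle does not descend to the moduli space.
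\end{abstract}

\maketitle

\section{Introduction}

Fix a compact, simple, simply connected Lie group $G$ with dual Coxeter number $h$. Write $Z^{(k)}_G$ for the Witten--Reshetikhin--Turaev invariant at level $k$. Andersen \cite{A} gave the following form to the prediction of the path integral.

\begin{conjecture}[Asymptotic Expansion Conjecture]\label{AEC}
Let $q_0,\dots,q_n\in\R/\Z$ be the Chern--Simons values of the flat $G$-connections on a closed oriented $3$-manifold $Y$. There are $d_j\in\frac12\Z$ and $b_j,a_{j,l}\in\C$ such that, for every $L\ge0$,
\[
Z^{(k)}_G(Y)=\sum_j e^{2\pi ikq_j}k^{d_j}b_j\Bigl(1+\sum_{l=1}^La_{j,l}k^{-l/2}\Bigr)+O\bigl(k^{\max d_j-(L+1)/2}\bigr).
\]
\end{conjecture}

Let $\Sigma$ be a closed connected oriented surface of genus $g\ge2$, let $f$ be a mapping class of finite order $m$, and put $\Sigma_f=\Sigma\times[0,1]/(x,1)\sim(f(x),0)$. As in \cite{A}, we use the gauge theory definition of the invariant,
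\begin{equation}\label{def}
Z^{(k)}_G(\Sigma_f)=\Det(f)^{-\zeta/2}\,\Tr(f\mid R_k),\qquad \zeta=\frac{k\dim G}{k+h}.
\end{equation}
Here $R_k$ is the space of theta functions of level $k$, and the first factor is the correction for the Atiyah $2$-framing. Both are recalled in Section~\ref{setup}.

Let $\M$ and $\M(\Sigma_f)$ be the moduli spaces of flat connections on $\Sigma$ and $\Sigma_f$. Let $\omega\in H^2(\M;\mathbb Q)$ be the Chern class of the Chern--Simons line bundle. Denote by $C$ the set of connected components of the image of
\[
\M(\Sigma_f)\to\R/\Z\times\M,\qquad B\mapsto(\CS(B),B|_\Sigma).
\]
We shall see that $C$ is finite, and that each $c\in C$ has the form $\{q_c\}\times X_c$ with $X_c$ an algebraic subset of the fixed point set of $f$. Let $\M(\Sigma_f)^c$ be the preimage of $c$, and let $h^j_B$ be the dimension of the $j$th cohomology of $\Sigma_f$ with coefficients in the adjoint local system of $B$.

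\begin{theorem}\label{main}
There are explicit classes $\tau^c_j\in H_{2j}(X_c;\C)$, independent of $k$, such that for every $k\ge1$
\begin{equation}\label{formula}
Z^{(k)}_G(\Sigma_f)=\Det(f)^{-\zeta/2}\sum_{c\in C}e^{2\pi ikq_c}\sum_{j=0}^{d_c}\frac{\omega^j\cap\tau^c_j}{j!}\,k^j .
\end{equation}
Here $d_c=\dim_\C X_c$, and this is the generic maximum of $\frac12(h^1_B-h^0_B)$ on $\M(\Sigma_f)^c$. In terms of the Seifert invariants $(\alpha_\nu,\beta_\nu)$ of $\Sigma_f$ and Dedekind sums,
\begin{equation}\label{framing}
\Det(f)^{-\zeta/2}=\exp\Bigl(-\pi i\zeta\sum_\nu s(\beta_\nu,\alpha_\nu)\Bigr).
\end{equation}
In particular, Conjecture~\ref{AEC} holds for $\Sigma_f$.
\end{theorem}

This is the main theorem of \cite{A} (Theorems 1.1 and 8.2 of the 2011 arXiv version), with two adjustments.

First, \cite{A} treats the Chern--Simons line bundle as a line bundle on $\M$. When it is one, the $X_c$ are the components of the fixed point set and the $\tau_j^c$ are the classes of \cite{A} (Remark~\ref{same}). However, it descends to $\M$ only for $SU(n)$ and $Sp(n)$ \cite{BK}. For the other groups a component of the fixed point set can carry several Chern--Simons values, so the index set must be refined as above.

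Second, \eqref{framing} corrects the framing formula printed in \cite{A}. Remark~\ref{compare} gives the exact relation between the two.

As in \cite[Theorem 8.2]{A}, $d_c$ is the last index of the inner sum. We do not claim that the top coefficients are nonzero or never cancel. So, of the Growth Rate Conjecture of \cite{A}, we obtain the formula for $d_c$ and the resulting upper bound.

The idea of the proof is to treat all levels at once. The ring $R=\bigoplus_kR_k$ is generated by finitely many eigenvectors of $f$. The Koszul complex on all of them gives a linear recurrence for $\Tr(f\mid R_k)$, so this trace is a sum of terms $a^kp_a(k)$ with $p_a$ polynomial. The Koszul complex on a suitable subset of them computes $p_a$. That subset cuts out the restrictions of the flat connections with $e^{2\pi i\CS}=a$.

The proof in \cite{A} rests on the Lefschetz--Riemann--Roch theorem of Baum, Fulton and Quart \cite{BFQ}, as does its extension to links \cite{AHJMM}. The leading term was identified in \cite{AH}, and an analytic approach for smooth moduli spaces is developed in \cite{I}. Our proof uses no equivariant $K$-theory, no fixed point formula on $\M$ and no Maslov index computation. It shares with \cite{A} the construction of the invariant and a vanishing theorem. Ordinary Riemann--Roch enters only to write Hilbert polynomials as intersection numbers.

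The tools are classical. The recurrence is the Hilbert--Serre argument, and the study of poles of graded traces goes back to Molien and Springer \cite{Sp}. Koszul complexes also underlie the localization theorem of \cite{BFQ,Q}. The cochain comparison in Section~\ref{fr} is in the manner of Meyer \cite{Me} and Atiyah \cite{At1}; see also \cite{Mo} for periodic maps. Lemma~\ref{phase} is a case of Freed's gluing law and is used in \cite{A} as well.

\section{The gauge theory construction of the invariant}\label{setup}

This section collects the definitions and the standard facts that go with them. By Nielsen's theorem we may take $f$ to be an automorphism of order $m$ of a complex structure $\sigma$ on $\Sigma$. Maps act by push-forward throughout.

\subsection*{The Chern--Simons line}
Let $P=\Sigma\times G$. Each connection $A$ on $P$ has a line $\cL_A$, in which every section $p$ of $P$ determines a unit vector $v_p$ \cite[\S2]{F}. An automorphism $\phi$ of $P$ covering an orientation preserving diffeomorphism maps $\cL_A$ to $\cL_{\phi A}$ by $v_p\mapsto v_{\phi p}$. Suppose $B$ is a connection and $p$ a section over $\Sigma\times[0,1]$, and let $\mathrm{cs}(B,p)$ be the integral of the Chern--Simons form. The lines are constructed so that the map
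\begin{equation}\label{cyl}
\cL_{B_0}\to\cL_{B_1},\qquad v_{p_0}\mapsto e^{2\pi i\,\mathrm{cs}(B,p)}v_{p_1},
\end{equation}
does not depend on $p$.

\subsection*{Theta functions}
The complex structure $\sigma$ makes $\cL$ a holomorphic line bundle on the space of connections. We use two facts.
\begin{itemize}
\item[(M1)] $\M$ is a projective variety, the good quotient of the semistable connections by the complex gauge group. A flat connection $A$ has closed orbit, and its stabilizer is the complexification of its stabilizer $Z_A$ in the real gauge group. The invariant sections of $\cL^k$ form a coherent sheaf $\cL_k$ on $\M$, and a positive power of $\cL$ descends to an ample line bundle. See \cite{R}, \cite{KNR} and \cite[\S\S8--9]{T}.
\item[(M2)] $H^j(\M,\cL_k)=0$ for $j>0$ and $k\ge1$. See \cite[\S9]{T}, and also \cite{KN}.
\end{itemize}
By definition $R_k=H^0(\M,\cL_k)$. If $\cL$ itself descends, then $\cL_k$ is its $k$th power. By (M1) and Serre's theorems, $R=\bigoplus_{k\ge0}R_k$ is finitely generated, $\M=\Proj R$ and $\cL_k=\cO(k)$. Moreover $\cL_k$ is globally generated for large $k$. Taking invariants is exact for a good quotient, so $\cL_k$ surjects onto the $Z_A$-invariants of $\cL_A^k$. This gives:
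\begin{itemize}
\item[(M3)] If $A$ is flat, $k$ is large and $Z_A$ acts trivially on $\cL_A^k$, then $x(A)\ne0$ for some $x\in R_k$.
\end{itemize}

All lifts of $f$ to $P$ induce the same automorphism of $R$, and it has finite order. We fix homogeneous generators $x_1,\dots,x_n$ of $R$ with
\[
\deg x_r=w_r>0,\qquad fx_r=\lambda_rx_r .
\]
For $a\in\C^*$ we put
\begin{equation}\label{Xa}
I_a=\{r:\lambda_r\neq a^{w_r}\},\qquad S_a=R/(x_r:r\in I_a),\qquad X_a=\Proj S_a\subset\M .
\end{equation}
Then $f$ acts on the degree $k$ part of $S_a$ as $a^k$. The scheme $X_a$ is empty unless $a^{w_r}=\lambda_r$ for some $r$, which leaves finitely many roots of unity $a$.

\subsection*{The framing}
Let $\cL_D$ be the line bundle on Teichm\"uller space with fibre $\det H^0(\Sigma_\sigma,\Omega^1)$, and let $\Det(f)$ be the eigenvalue of $f$ on this fibre. Walker's central extension of the mapping class group acts on all real powers $\cL_D^s$ \cite{Wa}. A lift $\hat f$ of $f$ acts on the fibre at $\sigma$ as $e^{ist(\hat f)}$, where $t$ is a real valued homomorphism on the stabilizer of $\sigma$. The Atiyah $2$-framing of $\Sigma_f$ selects a lift $\tilde f$, and $\Det(f)^{-\zeta/2}$ means $e^{-i\zeta t(\tilde f)/2}$. We need only the following properties.
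\begin{itemize}
\item[(F1)] A generator $u$ of the kernel of the extension has $t(u)=\pi/2$. The action on $\cL_D^4$ is the natural one, so $e^{4it(\hat f)}=\Det(f)^4$ \cite{Wa}.
\item[(F2)] $\tilde f_1\tilde f_2=\widetilde{f_1f_2}\,u^{\pm\sig(f_1,f_2)}$. Here $\sig(f_1,f_2)$ is the signature of the $\Sigma$-bundle over a pair of pants with monodromies $f_1,f_2,(f_1f_2)^{-1}$, and the sign depends only on conventions \cite{At2,Wa,GM}.
\end{itemize}

\section{The framing factor}\label{fr}

Suppose the $\nu$th short orbit of $f$ has $m/\alpha_\nu$ points, and that $f^{\beta_\nu m/\alpha_\nu}$ rotates about each of them by $2\pi/\alpha_\nu$. The pairs $(\alpha_\nu,\beta_\nu)$ are the Seifert invariants of $\Sigma_f$. Write $\{x\}$ for the fractional part, and put
\[
\saw{x}=\tfrac12(\{x\}-\{-x\}),\qquad s(\beta,\alpha)=\sum_{b\bmod\alpha}\saw{b/\alpha}\saw{b\beta/\alpha}.
\]
Finally let $\psi(f)=2\pi\sum\saw{\theta}$, summed over the eigenvalues $e^{2\pi i\theta}$ of $f$ on $H^0(\Sigma_\sigma,\Omega^1)$.

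\begin{lemma}\label{frame}
$t(\tilde f)=\psi(f)=2\pi\sum_\nu s(\beta_\nu,\alpha_\nu)$. Hence \eqref{framing} holds.
\end{lemma}

\begin{proof}
Let $f_1,f_2\in\langle f\rangle$. Up to a fixed sign, $\sig(f_1,f_2)$ is the signature of the first cohomology of the pair of pants with coefficients in $H^1(\Sigma)$ \cite{Me}. Over $\C$ this local system is the sum of $g$ unitary lines from $H^0(\Omega^1)$ and their conjugates. Conjugate lines contribute equally.

Consider a line with monodromies $e^{2\pi i\theta_j}$, where $\theta_1,\theta_2,\theta_3\in[0,1)$. If some $\theta_j$ is $0$, the form vanishes. Otherwise the cohomology is one-dimensional. It is spanned by the $L^2$ form $z^{\theta_1-1}(z-1)^{\theta_2-1}dz$ if $\sum\theta_j=1$, and by the conjugate of such a form if $\sum\theta_j=2$. In every case the signature is $2\sum_j\saw{\theta_j}$, up to a fixed sign. Therefore
\[
\tfrac\pi2\sig(f_1,f_2)=\pm\bigl(\psi(f_1)+\psi(f_2)-\psi(f_1f_2)\bigr).
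\]
By (F1) and (F2), there is a sign $\varepsilon$, independent of $\sigma$ and $f$, such that $f_1\mapsto t(\tilde f_1)-\varepsilon\psi(f_1)$ is a homomorphism from $\langle f\rangle$ to $\R$. It vanishes because $\langle f\rangle$ is finite.

Now (F1) gives $\Det(f)^{4\varepsilon}=\Det(f)^4$. For the map $x\mapsto e^{2\pi i/(2g+1)}x$ of the curve $y^2=x^{2g+1}-1$, the number $\Det(f)$ has order $2g+1$. So $\varepsilon=1$.

For $0<j<m$, the Chevalley--Weil formula \cite{CW} says that the eigenvalue $e^{2\pi ij/m}$ has multiplicity
\begin{equation}\label{CW}
g(\Sigma/f)-1+\sum_\nu\{j\beta_\nu/\alpha_\nu\}.
\end{equation}
Only the part of \eqref{CW} that is odd in $j$ contributes to $\psi$. Thus
\[
\psi(f)=2\pi\sum_\nu\sum_{j\bmod m}\saw{j/m}\saw{j\beta_\nu/\alpha_\nu}.
\]
The sum of $\saw{j/m}$ over $j\equiv b\pmod{\alpha_\nu}$ is $\saw{b/\alpha_\nu}$, which finishes the proof.
\end{proof}

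\begin{remark}\label{compare}
Using the lift $\tilde fu^l$ multiplies \eqref{def} and \eqref{formula} by $e^{-\pi i\zeta l/4}$, so Theorem~\ref{main} covers every lift. The factor in \cite[\S5]{A} is $\prod\lambda^{-\zeta/2}$, taken over the eigenvalues $\lambda\neq\pm1$ with $|\arg\lambda|<\pi$. Put $\kappa=\sum\operatorname{sign}\operatorname{Im}\lambda$. Then $\sum\arg\lambda=\psi(f)+\pi\kappa$, so this is the factor of $\tilde fu^{2\kappa}$. The difference amounts to the sign with which the Maslov index $\kappa$ enters the lift in \cite{A}. Our sign is forced by (F2).

If every short orbit is a fixed point, inserting \eqref{CW} in this product and using Riemann--Hurwitz gives exactly the closed formula of \cite{A}. That formula omits the other short orbits, and they do contribute. For example, take $m=6$, quotient genus $1$ and three short orbits of type $(3,1)$. There are no fixed points, so the printed formula gives $1$. But $\Det(f)^4=e^{4\pi i/3}$, so no lift has $t=0$.
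\end{remark}

\section{Flat connections on the mapping torus}

If a lift $\phi$ of $f$ to $P$ preserves a flat connection $A$, then $A$ induces a flat connection $A_\phi$ on the mapping torus of $\phi$. Up to isomorphism, every flat connection on $\Sigma_f$ arises in this way.

\begin{lemma}\label{phase}
The lift $\phi$ acts on $\cL_A$ as $e^{2\pi i\CS(A_\phi)}$.
\end{lemma}

\begin{proof}
For the constant connection $A$ on $\Sigma\times[0,1]$, the map \eqref{cyl} is the identity, as one sees from a constant section. Now compute it with a section $p$ pulled back from $\Sigma_f$, so that $\phi p_1=p_0$. This gives $\phi v_{p_1}=v_{p_0}=e^{2\pi i\CS(A_\phi)}v_{p_1}$.
\end{proof}

\begin{lemma}\label{locus}
The points of $X_a$ are the restrictions to $\Sigma$ of the flat connections $B$ on $\Sigma_f$ with $e^{2\pi i\CS(B)}=a$.
\end{lemma}

\begin{proof}
If $\phi$ preserves $A$ and acts on $\cL_A$ as $b$, then
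\begin{equation}\label{ev}
(fx)(A)=b^kx(A)\qquad(x\in R_k).
\end{equation}
For $b=a$ this forces $x_r(A)=0$ for all $r\in I_a$. With Lemma~\ref{phase}, this proves one inclusion.

Conversely, let $[A]\in X_a$. Then $(fx)(A)=a^kx(A)$ for all $x\in R_k$, since this holds for the generators. So $f$ preserves the homogeneous ideal of $[A]$, and hence fixes $[A]$. Some lift $\phi$ therefore preserves $A$; let it act on $\cL_A$ as $b$. A power of $\cL$ descends, so $Z_A$ acts on $\cL_A$ through the full group of $\ell$th roots of unity for some $\ell$. By \eqref{ev} and (M3), $(a/b)^k=1$ for all large multiples $k$ of $\ell$. Hence $(a/b)^\ell=1$. After composing $\phi$ with an element of $Z_A$ we have $b=a$, and Lemma~\ref{phase} applies.
\end{proof}

So there are finitely many Chern--Simons values, and the $X_c$ with $e^{2\pi iq_c}=a$ are the connected components of $X_a$. If $\cL$ descends, then $\ell=1$ for every $A$. In that case the $X_a$ are disjoint, and the $X_c$ are the components of the fixed point set.

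The next lemma is needed only for the topological expression for $d_c$. The generic maximum of a function is the largest value that it takes identically on a nonempty open set.

\begin{lemma}\label{dim}
$\dim_\R X_c$ is the generic maximum of $h^1_B-h^0_B$ on $\M(\Sigma_f)^c$.
\end{lemma}

\begin{proof}
Let $\Pi=\pi_1\Sigma_f$, and let $z\in\Pi$ be the central element given by a regular Seifert fibre. The group $\bar\Pi=\Pi/\langle z\rangle$ is cocompact Fuchsian, and the fibration over the circle gives $\delta:\Pi\to\Z$ with $\delta(z)=m$. In the preimage of $\M(\Sigma_f)^c$ in $\Hom(\Pi,G)$, choose a dense, open, conjugation invariant semialgebraic subset $U$ that is a manifold. Shrink it so that the following are locally constant: $h^0$, $h^1$, the dimensions of the centralizers of $\rho(z)$ and $\rho(\pi_1\Sigma)$, and the rank of $\rho\mapsto\rho|_{\pi_1\Sigma}$.

We claim that $T_\rho U=Z^1(\Pi,\mathfrak g)$ for $\rho\in U$. The centralizer $H$ of $\rho(z)$ is connected and contains $\rho(\Pi)$. Split its Lie algebra as $\mathfrak h=\mathfrak z\oplus\mathfrak s$, with $\mathfrak z$ central and $\mathfrak s$ semisimple. For $y\in\mathfrak s^\Pi$, deform $\rho$ to $\rho\cdot\exp(t\delta y)$. For small $t\ne0$ this shrinks $\mathfrak h$ to the centralizer of $y$ in $\mathfrak h$, so $y=0$ by the choice of $U$. Thus $\mathfrak s^\Pi=0$. Since $z$ is central and fixes no nonzero vector of $\mathfrak g/\mathfrak h$, inflation--restriction gives
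\[
H^1(\Pi,\mathfrak g)=\Hom(\Pi,\mathfrak z)\oplus H^1(\bar\Pi,\mathfrak s).
\]
The first summand is tangent to $U$, by exponentiation. By duality $H^2(\bar\Pi,\mathfrak s)=0$, so by Weil's criterion \cite{We} every class in the second summand is tangent to a path in $\Hom(\bar\Pi,H/Z(H))$. Such a path lifts to $\Hom(\Pi,H)$ through the covering $H\to H/Z(H)\times H/[H,H]$, with the second coordinate kept constant. Coboundaries are tangent to the orbit, so the claim follows.

Consequently the image in $\M$ of a small neighbourhood of $\rho$ has dimension equal to the rank of $H^1(\Sigma_f,\mathfrak g)\to H^1(\Sigma,\mathfrak g)$. By the Wang sequence this rank is $h^1-h^0$. The image of $U$ is semialgebraic and dense in $X_c$, which proves the lemma. The claim also shows that the points of $U$ are nonsingular, so the Zariski topology gives the same generic maximum.
\end{proof}

\section{Localization by a recurrence}

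An \emph{equivariant module} is a finitely generated graded $R$-module $E$ with a compatible action of $f$ of finite order. Write $E(k)$ for the coherent sheaf on $\M$ associated with the $k$th shift of $E$, and put
\[
\chi_E(k)=\sum_j(-1)^j\Tr\bigl(f\mid H^j(\M,E(k))\bigr),\qquad k\in\Z.
\]
This is additive in exact sequences, and it vanishes if $E$ is finite dimensional.

Let $N$ be a common multiple of the $w_r$. Then $\cO(N)$ is a line bundle with Chern class $N\omega$, and $E(k+N)=E(k)\otimes\cO(N)$. For a coherent sheaf $\mathcal F$ on a projective scheme $V$, the Riemann--Roch theorem \cite{BFM} provides a class $\tau(\mathcal F)\in H_{\mathrm{even}}(V;\mathbb Q)$ such that
\[
\chi(V,\mathcal F\otimes\mathcal N)=e^{c_1(\mathcal N)}\cap\tau(\mathcal F)
\]
for every line bundle $\mathcal N$. When a number is meant, as here, we take the degree of the zero-dimensional part.

\begin{theorem}\label{loc}
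There are classes $\tau^a\in H_{\mathrm{even}}(X_a;\C)$, given by \eqref{class} below, such that
\[
\chi_R(k)=\sum_aa^k\,\bigl(e^{k\omega}\cap\tau^a\bigr)\qquad\text{for all }k\in\Z.
\]
\end{theorem}

\begin{proof}
Let $T$ be the shift on sequences, $(T\varphi)(k)=\varphi(k-1)$. For $I\subset\{1,\dots,n\}$, form the Koszul complex $R\otimes\Lambda(\xi_r:r\in I)$ with $d\xi_r=x_r$. Give $\xi_r$ degree $w_r$ and eigenvalue $\lambda_r$. The homology modules $K_j$ are equivariant, and the $x_r$ with $r\in I$ annihilate them. Additivity gives
\begin{equation}\label{kos}
\prod_{r\in I}(1-\lambda_rT^{w_r})\,\chi_R=\sum_j(-1)^j\chi_{K_j}.
\end{equation}

First take $I=\{1,\dots,n\}$. The $K_j$ are then finite dimensional, so \eqref{kos} is a homogeneous linear recurrence on $\Z$. Hence
\[
\chi_R(k)=\sum_aa^kp_a(k)
\]
with unique polynomials $p_a$, where $a$ runs over the roots of unity satisfying $a^{w_r}=\lambda_r$ for some $r$.

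Now fix such an $a$ and take $I=I_a$. We compare the parts of the two sides of \eqref{kos} that lie in $a^k\C[k]$.

Each $K_j$ is a module over $S_a$, on which $f$ acts in degree $k$ as $a^k$. So the operator equal to $a^{-k}f$ in degree $k$ is an $S_a$-linear automorphism of $K_j$ of finite order. Let $K_{j,\mu}$ be its eigenmodules. On the sheaf $K_{j,\mu}(k)$ the map $f$ is the scalar $\mu a^k$. For $k\equiv b\pmod N$, the right side of \eqref{kos} is therefore
\[
a^k\sum_{j,\mu}(-1)^j\mu\,\chi(X_a,K_{j,\mu}(k))=a^k\sum_{j,\mu}(-1)^j\mu\,e^{(k-b)\omega}\cap\tau(K_{j,\mu}(b)).
\]
If a sequence is given by a polynomial on each residue class modulo $N$, its part in $\C[k]$ is the mean of these $N$ polynomials. So the required part of the right side is $a^k(e^{k\omega}\cap\eta^a)$, where
\[
\eta^a=\frac1N\sum_{b=0}^{N-1}\sum_{j,\mu}(-1)^j\mu\,e^{-b\omega}\cap\tau(K_{j,\mu}(b))\in H_{\mathrm{even}}(X_a;\C).
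\]

The required part of the left side is $D(a^kp_a)$, where $D=\prod_{r\in I_a}(1-\lambda_rT^{w_r})$. The operator $D$ is injective on $a^k\C[k]$, because it multiplies leading coefficients by $\prod_{r\in I_a}(1-\lambda_ra^{-w_r})\neq0$. The same inequality allows us to define
\begin{equation}\label{class}
\tau^a=\prod_{r\in I_a}\bigl(1-\lambda_ra^{-w_r}e^{-w_r\omega}\bigr)^{-1}\cap\eta^a .
\end{equation}
On sequences $a^k(e^{k\omega}\cap\gamma)$, the shift $T$ multiplies $\gamma$ by $a^{-1}e^{-\omega}$. Hence $D$ sends $a^k(e^{k\omega}\cap\tau^a)$ to $a^k(e^{k\omega}\cap\eta^a)$. By injectivity, $p_a(k)=e^{k\omega}\cap\tau^a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By (M2), $\Tr(f\mid R_k)=\chi_R(k)$ for $k\ge1$. By Lemma~\ref{locus}, $X_a$ is the disjoint union of the $X_c$ with $e^{2\pi iq_c}=a$. Let $\tau^c_j$ be the component of $\tau^a$ in $H_{2j}(X_c;\C)$. It vanishes for $j>\dim_\C X_c$, so Theorem~\ref{loc} gives \eqref{formula}. Lemmas~\ref{frame} and~\ref{dim} give \eqref{framing} and the expression for $d_c$.

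As a function of $1/k$, the factor \eqref{framing} is holomorphic and nonzero near $0$. If $p_a\neq0$, its product with $p_a(k)$ is thus a series $k^{\deg p_a}\,b\,(1+\sum_{l\ge1}a_lk^{-l})$ that converges for large $k$. If $p_a=0$, we take $b=0$. This proves Conjecture~\ref{AEC} for $\Sigma_f$.
\end{proof}

\begin{remark}\label{same}
Suppose that $\cL$ descends. Then $K_{j,\mu}(b)=K_{j,\mu}(0)\otimes\cL^b$, so the $N$ terms of the mean defining $\eta^a$ coincide. In \cite{A} the coefficients are written using $\tau(L^c_\bullet(\cO_\M))$, where $L^c_\bullet$ is the localization map of \cite{BFQ}. This map is linear over equivariant vector bundles, and it sends a sheaf on the fixed locus to the sum of its eigensheaves weighted by their eigenvalues. Apply $\tau\circ L^c_\bullet$ to the Koszul identity
\[
\prod_{r\in I_a}(1-\lambda_r\cL^{-w_r})\,[\cO_\M]=\sum_j(-1)^j[K_j(0)].
\]
Comparing the result with \eqref{class} gives $\tau(L^c_\bullet(\cO_\M))=\sum_j\tau^c_j$. So the intersection numbers in \eqref{formula} are those of \cite{A}, component by component. This comparison is not used in the proof.
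\end{remark}

\end{document}
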